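# Throughput-Delay Trade-off for Amplify-and-Forward Cooperation in Ad Hoc Wireless Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Özgür and Lévêque showed that hierarchical cooperation carries an aggregate throughput $T\le n^{1-\epsilon}$ through a dense network of $n$ nodes with delay of order $T$, up to logarithmic factors. We show that in the same model a delay of $\max\{1,T^2/n\}$ suffices, again up to logarithmic factors, for every $T$ up to $n/\mathrm{polylog}\,n$. When the path loss exponent exceeds 2, we obtain a still smaller delay exponent.

We also bound the throughput in terms of the amount of channel information that a scheme uses. For a class of schemes that contains linear relaying and the scheme proposed here, this gives a lower bound $T^3/n^2$ on the delay, which our scheme meets at nearly linear throughput.

## I. Introduction

The scaling theory of wireless networks asks how much traffic $n$ randomly placed nodes can exchange, and how long the traffic takes to arrive. Gupta and Kumar [1] showed that multihop relaying gives an aggregate throughput of about $\sqrt n$. El Gamal et al. [2] found that its delay $D$ is of the same order as its throughput $T$. The hierarchical cooperation scheme of Özgür, Lévêque and Tse [3] raises the throughput to $n^{1-\epsilon}$ through distributed MIMO transmissions. Özgür and Lévêque [4] reorganized that scheme to obtain
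$$(T,D)=(n^b/\log n,\ n^b\log n),\qquad 0\le b<1,$$
which extends the line $D\approx T$ beyond $\sqrt n$.

To our knowledge, later work has not lowered this delay exponent. Optimizing the hierarchy gives throughput $ne^{-\Theta(\sqrt{\log n})}$ [5]–[7]; see also [8]. Ergodic interference alignment gives linear throughput [9], but it waits for a prescribed value of the whole channel matrix, which takes exponentially long under independent fading.

The delay in [4] has a simple cause. A MIMO transmission of $T$ streams is decoded by one node, which must first collect $T$ observations. In the scheme proposed here, no node collects a whole transmission. Groups of bits travel through the hierarchy in analog form. At the far end, many nodes each apply a small part of one matched filter, and their results are added. Since the levels do not quantize, we also avoid the constant loss of rate per level that limits [5], [6].

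The table lists the delay exponents at throughput $n^b$, where $\alpha$ is the path loss exponent.

| $b$ | $1/2$ | $2/3$ | $3/4$ | $9/10$ | $1$ |
|---|---|---|---|---|---|
| Özgür–Lévêque [4] | $1/2$ | $2/3$ | $3/4$ | $9/10$ | – |
| This paper, every $\alpha\ge2$ | $0$ | $1/3$ | $1/2$ | $4/5$ | $1$ |
| This paper, $\alpha=4$ | $0$ | $4/15$ | $9/20$ | $39/50$ | $1$ |
| Lower bound (restricted class) | $0$ | $0$ | $1/4$ | $7/10$ | $1$ |

Several ingredients come from related work. Matched filtering at relays that know their incoming and outgoing channels appears in [10], [11]. There $n$ relays serve up to about $\sqrt n$ pairs in two hops, which anticipates the low-delay end of our curve. Multilevel amplify-and-forward chains were analyzed in [12], [13], and the need for more relays per level in longer chains is known from that work. Our hierarchy is laid out like a fat-tree [14], and our use of random signs follows the fast Johnson–Lindenstrauss transform [15].

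## II. Setting and Main Results

We use the model of [3], [4]. The $n$ nodes are independent and uniform in the unit square. Each is the source of one flow and the destination of one flow, and all flows have the same rate $T/n$. In slot $t$, node $i$ receives
$$Y_i[t]=\sum_{q\ne i}H_{iq}[t]X_q[t]+Z_i[t],\qquad H_{iq}[t]=r_{iq}^{-\alpha/2}e^{\mathrm j\theta_{iq}[t]} .$$
Here $r_{iq}$ is the distance, $\alpha\ge2$, and the noise is white $\mathcal{CN}(0,N_0)$. The phase processes are i.i.d. across links, independent of the positions, and uniform at each time. Nodes know the present and past gains and have average power at most $P$. The delay of a bit runs from its departure from the source to its decoding at the destination.

A *frame scheme* cycles through finitely many frames of $L$ slots. In each frame, some sources receive independent uniform messages, and the destinations decode them by the end of that frame. The delay is therefore at most $L$. The power constraint holds in each frame, and the nodes may share a random seed.

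Put
$$\beta=\frac{2\alpha+2}{5\alpha+2},\qquad T_\alpha(D)=\min\Big\{\sqrt n\,D^{1-1/\alpha},\ n\,(D/n)^{\beta}\Big\}.$$
For $1\le D\le n$ we have $T_\alpha(D)\ge\sqrt{nD}$, with equality when $\alpha=2$.

**Theorem 2.1.** *There is an absolute constant $c$ such that the following holds with high probability over the positions. For every pairing and every $1\le D\le n$, some frame scheme has*
$$\text{delay}\le D\log^c n,\qquad \text{throughput}\ge T_\alpha(D)/\log^c n,$$
*and decodes all bits of a frame correctly with probability at least $1-1/n$. The phases may depend on time in any way.*

Thus, up to logarithmic factors, throughput $n^b$ with $0\le b\le1$ is achievable with delay exponent
$$\max\Big\{0,\ \frac{\alpha}{\alpha-1}\Big(b-\frac12\Big),\ 1-\frac{1-b}{\beta}\Big\}\ \le\ \max\{0,\,2b-1\}.$$
This is smaller than the exponent $b$ of [4] for all $0<b<1$. The endpoint $b=1$ is within logarithmic factors of the bound $T=O(n\log n)$, which holds for all schemes [3].

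It is natural to ask whether nearly linear throughput is compatible with small delay. Say that a frame scheme *uses $S$ bits of channel information* if, in each frame, all encoding, relaying and decoding maps depend on the phases only through one variable $U$ with at most $2^S$ values. The variable $U$ may be any function of the seed and of all phases of the frame, including future ones. The maps are otherwise arbitrary.

**Theorem 2.2.** *Let the phases be independent over time and the pairing uniformly random. With high probability, every frame scheme with $L\le n^2$ that uses $S$ bits of channel information and decodes each frame with probability at least $1/2$ satisfies*
$$T\le C\big(\sqrt n+(nS/L)^{1/3}\big)\log^8 n .$$
*In particular, if $S\le nL^2\,\mathrm{polylog}\,n$, then $L\ge T^3/(n^2\,\mathrm{polylog}\,n)$.*

The last condition allows each node an $L\times L$ matrix of channel-dependent coefficients with polylogarithmic precision. It covers linear relaying and filtering at that precision. It also covers MIMO decoding from collected observations with at most $L$ transmit antennas, as in [4], and the scheme of Theorem 2.1.

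Throughout, $C$ denotes constants depending only on $\alpha$, $P$ and $N_0$, logarithms are natural, and $n$ is large. We fix powers of 4 with
$$\log^8n\le\Lambda<4\log^8n,\qquad n/512<N\le n/128 .$$
Squares are dyadic unless stated otherwise, and $|Q|$ denotes area. With high probability, all distances are at least $n^{-2}$, and every square of area at least $\Lambda/n$ contains between half and twice its expected number of nodes. We fix such positions.

## III. Overview of the Scheme

We begin with an informal count. Suppose that in about $B$ slots the network delivers $G$ packets of $k$ bits each. The matched filter of one packet has about $k^2$ coefficients. A node that hears $B$ symbols and reports $B$ numbers can apply $B^2$ of them. Decoding thus requires $Gk^2\lesssim nB^2$, which permits throughput $Gk/B\approx\sqrt{nG}$.

If packets cross the network one at a time, then $G\approx B$ and the throughput is $\sqrt{nB}$. If $\alpha>2$, many packets can cross at once in short analog hops, and $G$ can be larger. The rest of this section analyzes the two kinds of transmission that we need.

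### A. Analog Links

An *analog slot* has a scale $\delta\le1$ and a spacing $\rho\ge\Lambda$. It consists of links $(V_a,I_a)$, where $V_a$ is a set of transmitters and $I_a$ is a set of $m\ge\Lambda$ receivers at distance at least $\delta/8$ from $V_a$. Each link lies in a box of side $2\delta$, and the centers of the boxes are at least $\rho\delta$ apart.

Each $q\in V_a$ holds a number $y_q$. A bound $E$, fixed in advance, is meant to dominate the *energy* $\sum_{q\in V_a}|y_q|^2$ of every link. Node $q$ sends
$$X_q=\gamma\,\varepsilon_qy_q/\sqrt{g_q},\qquad g_q=\sum_{i\in I_a}r_{iq}^{-\alpha},\qquad \gamma^2=\Lambda m\delta^{-\alpha}/E,$$
where the $\varepsilon_q$ are fresh random signs from the seed. It stays silent if $|y_q|^2>E$. Hence $|X_q|^2\le C\Lambda$ always.

A *listening set* of link $a$ is any set $I$ of $m$ nodes in its box at distance at least $\delta/8$ from $V_a$. The set $I_a$ is one example. When all links have energy at most $E$, a listening set stores
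$$y'=Y_I/\gamma=A\mathcal Ey+z,\qquad A_{iq}=H_{iq}/\sqrt{g_q},\quad \mathcal E=\mathrm{diag}(\varepsilon_q).$$
Here $q$ ranges over the transmitters of all links, and the entries of $z$ have variance $N_0E\delta^\alpha/(\Lambda m)$.

Let $\kappa_q=\sum_{i\in I}|A_{iq}|^2$ and $\|v\|_\kappa^2=\sum_q\kappa_q|v_q|^2$. The geometry gives three facts:

- $|A_{iq}|^2\le C\kappa_q/m$ for all $i,q$.
- $1/C\le\kappa_q\le C$ for $q\in V_a$, with $\kappa_q=1$ if $I=I_a$.
- $\kappa_q\le C(\delta/d)^\alpha$ if $q$ belongs to another box at distance $d$.

The $j$th nearest other box is at distance at least $\rho\delta\sqrt j/C$, and $\sum_{j\le n}j^{-\alpha/2}\le1+\log n$. Therefore
$$\sum_{q\notin V_a}\kappa_q|y_q|^2\le C\rho^{-\alpha}E\log n. \tag{1}$$

For $q\ne q'$, the entry $(A^*A)_{qq'}$ is a sum of $m$ independent centered terms of modulus at most $C\sqrt{\kappa_q\kappa_{q'}}/m$. By Hoeffding's inequality, with probability at least $1-n^{-20}$,
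$$|(A^*A)_{qq'}|\le C\sqrt{\kappa_q\kappa_{q'}\log n/m}. \tag{2}$$
Our schedule will not depend on the phases. It has at most $n^2$ active slots per frame and at most $n$ listening sets per slot. So (2) holds throughout a frame except with probability $n^{-15}$. **We condition on all the phases and assume (2).** Only the signs and the noise remain random, which is why the time dependence of the phases is irrelevant.

Write $\langle u,y\rangle=u^*y$, and let $\|\cdot\|_p$ be the $L^p$ norm with $p=\lceil\log n\rceil$. By Markov's inequality, $|\zeta|\le e^{20}\|\zeta\|_p$ with probability at least $1-n^{-20}$.

**Lemma 3.1.** *Condition on the past, and suppose that every link has energy at most $E$. Let $u$ be a vector supported on $V_a$ and determined by the past. Put $\tilde u_q=u_q/\kappa_q$ and $u'=A\mathcal E\tilde u$.*

*(a) The variable $\xi=\langle u',y'\rangle-\langle u,y\rangle$ has mean zero, and $\|\xi\|_p\le C\log^2n\,\|u\|\sqrt{E/m}$.*

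*(b) If $I=I_a$, then with probability $1-O(n^{-20})$,*
$$\|u'\|^2\le(1+\eta)\|u\|^2,\qquad \|y'\|^2\le(1+\eta)E,$$
*where $\eta=C\log^2n\,\big(m^{-1/2}+\rho^{-\alpha}+\delta^\alpha/\Lambda\big)$.*

*Proof of Lemma 3.1:* For fixed vectors $v,w$,
$$\langle A\mathcal Ev,A\mathcal Ew\rangle=\sum_q\kappa_q\bar v_qw_q+\sum_{q\ne q'}\varepsilon_q\varepsilon_{q'}\bar v_qw_{q'}(A^*A)_{qq'}. \tag{3}$$
The second sum is centered. By (2), its $L^2$ norm is at most $C\sqrt{\log n/m}\,\|v\|_\kappa\|w\|_\kappa$. Bonami's inequality [16] states that $\|f\|_p\le(p-1)\|f\|_2$ for a real polynomial $f$ of degree two in independent signs. So the $L^p$ norm of this sum is at most $C\log^{3/2}n\,\|v\|_\kappa\|w\|_\kappa/\sqrt m$. In particular, $\|A\mathcal Ev\|^2$ has $L^p$ norm at most $C\|v\|_\kappa^2$.

Given the signs, $\langle A\mathcal Ev,z\rangle$ is a centered Gaussian of variance at most $C\|A\mathcal Ev\|^2E/m$. Its $L^p$ norm is therefore at most $C\sqrt p\,\|v\|_\kappa\sqrt{E/m}$. Also, $\|z\|^2$ has $L^p$ norm at most $CpE\delta^\alpha/\Lambda$.

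For (a), take $v=\tilde u$ and $w=y$. The first sum in (3) equals $\langle u,y\rangle$. Moreover $\|\tilde u\|_\kappa\le C\|u\|$, and $\|y\|_\kappa^2\le CE$ by (1).

For (b), use (3) with $v=w=u$ and with $v=w=y$, expand $\|A\mathcal Ey+z\|^2$, and apply (1) and Markov's inequality. $\square$

### B. Digital Links

To share the medium among squares of a given side, we color them periodically with $\Lambda^2$ colors and activate one color at a time. This gives spacing $\Lambda$.

**Lemma 3.2.** *In $\Lambda^2$ slots, every square of side $\delta$ can carry one bit between two prescribed nodes in it, with peak power $\Lambda$ and error probability at most $n^{-20}$.*

*Proof of Lemma 3.2:* Send the bit as $\pm\sqrt\Lambda$ times a fresh random sign. The received amplitude is at least $\sqrt\Lambda(2\delta)^{-\alpha/2}$. As in (1), the interference is a sum of random signs whose squared coefficients total at most $C\Lambda^{1-\alpha}\delta^{-\alpha}\log n\le C\delta^{-\alpha}$. The noise variance is also at most $C\delta^{-\alpha}$. Coherent detection thus errs with probability at most $2e^{-\Lambda/C}$. $\square$

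## IV. Hierarchical Cooperation without Intermediate Decoding

Divide the network into $K$ squares, called *cells*, and choose one node in each as its *hub*. The address of a hub consists of the binary digits of the row and column of its cell.

**Definition 4.1 (The Exchange Problem).** Fix one digit of the address. Every hub has $B$ bits to deliver to the hub whose address differs from its own in that digit alone.

**Theorem 4.1.** *Let $K,B,J$ be powers of 4, let $\ell$ be a power of 2, and put $G=B\ell^2/J$. Suppose that*
$$4J\le B\le n,\qquad G\le K,\qquad \Lambda K^2\le NG,\qquad \Lambda KJ^4\le N\ell^2, \tag{4}$$
$$J/\ell\ge\Lambda,\qquad (J/\ell)^\alpha\ge\Lambda J. \tag{5}$$
*Then the exchange problem can be solved in $O(B\Lambda^3\log n)$ slots, with peak power $O(\Lambda)$ and error probability $O(n^{-10})$.*

*Proof of Theorem 4.1:* Squares of area $1/G$ are called *clusters*, squares of side $1/\ell$ are *regions*, and squares of side $1/J$ are *tiles*. By (4), a region contains at least four clusters. A cluster contains $\nu=K/G$ hubs. Their $k=\nu B$ bits, written as $\pm1$, form one *packet*. The exchange permutes the clusters, so each packet has one target cluster.

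**Arrays.** A packet is stored on a set of nodes, called an *array*, as a list of *layers*. A layer is a vector with one entry per node of the array. The *dimension* of the stored packet is its total number of entries.

The *core* of a square $Q$ of side $s$ is the square of side $s/8$ whose lower left corner is the center of $Q$. It is at distance at least $s/8$ from the cores of the four children of $Q$, and at least $3s/8$ from the outside of $Q$. If $N|Q|\ge\Lambda$, it contains at least $N|Q|$ nodes. We choose the following arrays.

| Square $Q$ | Array | Layers | Dimension |
|---|---|---|---|
| area between $1/G$ and $1/\ell^2$ | $\Lambda K\lvert Q\rvert$ nodes of the core | $B/(G\lvert Q\rvert)$ | $\Lambda k$ |
| tile | $\Lambda Jk$ nodes of the core | $1$ | $\Lambda Jk$ |
| cell | $\Lambda\nu$ nodes of the cell | $B$ | $\Lambda k$ |

These arrays exist. Indeed, (4) gives $\Lambda K\le N$, $\Lambda Jk=\Lambda KJ^2/\ell^2\le N/J^2$ and $\Lambda\nu\le N/K$. A packet has $B$ layers on the array of a cluster and $J$ layers on the array of a region.

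**Moves.** A *move* turns $\lambda$ layers on one array into $\lambda'$ layers on another, using $\max(\lambda,\lambda')$ analog links in turn.

- If $\lambda\ge\lambda'$, split the new array into $\lambda/\lambda'$ equal groups. Send the layers to these groups in cyclic order, and concatenate each run of $\lambda/\lambda'$ outputs into one layer.
- If $\lambda<\lambda'$, multiply each layer by $\sqrt{\lambda/\lambda'}$ and send it $\lambda'/\lambda$ times to the whole new array. Each output is one layer.

The energy bounds $E$ are specified below. For a cluster $Q$, let $Q^\circ$ be the horizontally adjacent cluster with the same parent. The scheme has four phases.

**Phase 1: Ascent.** The hubs of a cluster $Q_0$ form an array holding $B$ layers, each of energy $k/B$. The packet moves to the array of $Q_0^\circ$, and then from child to parent up to the array of its region.

At each stage the moves take place inside parent squares $Q$, whose side is the scale $\delta$. Each active parent carries one link at a time. It handles $G|Q|$ packets, each needing $4B/(G|Q|)$ slots. With the coloring, a stage takes $4B\Lambda^2$ slots.

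**Phase 2: Crossing.** This phase is skipped if the exchange fixes every region. Otherwise the exchange swaps the regions in pairs, by a common horizontal or vertical displacement. We use $G/\ell^2=B/J$ rounds, each serving one packet per region.

In a round, each packet first moves to the array of the lower left tile of its region, at scale $1/\ell$. The packets traveling in the positive direction then advance together, one tile per slot, to the lower left tiles of their target regions. The other packets do the same afterwards. These *tile moves* have scale $1/J$ and spacing $J/\ell$. Finally, each packet moves to the array of its target region. A round takes $O(J\Lambda^2)$ slots, so the phase takes $O(B\Lambda^2)$.

**Phase 3: Descent.** A packet with target cluster $Q_1$ moves from parent to child down to the array of $Q_1^\circ$. A last move sends it to the array of one cell of $Q_1$. During this move, the arrays of *all* cells of $Q_1$ serve as listening sets, and each stores its own $B$ layers. The time count is as in Phase 1.

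**Phase 4: Matched Filtering.** Fix a bit $x$. Its *signature* $u$ is initially the unit vector marking its position in the packet $y$, so that $\langle u,y\rangle=x$. We carry $u$ along the route with the same scalings and concatenations as $y$, replacing $u$ by the vector $u'$ of Lemma 3.1 at each link. The signature depends only on the gains and the signs, so every node can compute it.

On the array of the cell to which $x$ is addressed, put $\hat x=\langle u,y\rangle$, summed over the $B$ layers. We show below that $|\hat x-x|\le1/4$. Each node of this array computes the real part of its own contribution to $\hat x$, for each of the $B$ bits addressed to the cell. It reduces these numbers modulo 8 and rounds them to multiples of $2^{-\lceil2\log_2n\rceil}$.

The contributions are added modulo 8 over digital links. In each square of area between $\Lambda/n$ and $4\Lambda/n$, the $O(\Lambda)$ nodes report in turn to a leader. The leaders then pass partial sums up the quadtree of the cell to the hub. This takes $O(B\Lambda^3\log n)$ slots. The total rounding error is at most $1/n$, so the hub recovers $x$.

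It remains to bound $\hat x-x$.

*Energies.* A packet makes $O(\log n)$ moves other than tile moves. Each has $m\ge\Lambda$, and hence $\eta\le C\log^2n/\sqrt\Lambda$ in Lemma 3.1.

It also makes at most $J$ tile moves. For these, $m=\Lambda Jk\ge\Lambda J^2$ because $k\ge B\ge J$. Also $\rho^{-\alpha}\le1/(\Lambda J)$ by (5), and $\delta^\alpha\le1/J$. Hence $\eta\le C\log^2n/(J\sqrt\Lambda)$.

The sum of all the $\eta$ along a route is thus $O(1/\log n)$. For a given move, let $\vartheta\le2$ be the product of $1+\eta$ over the preceding moves, and set
$$E=\vartheta k/\max(\lambda,\lambda').$$
All links in a slot are at the same stage of their routes, so they share this value.

Let $\tau$ be the first slot in which a conclusion of Lemma 3.1(b) fails for some layer or signature. By induction, up to and including slot $\tau$ every link has energy at most $E$. A union bound over slots, links and bits gives $\Pr(\tau<\infty)=O(n^{-15})$. For both kinds of move,
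$$E/m\le 2k/(\text{dimension after the move}). \tag{6}$$

*Errors.* Give weight 1 to the initial layer containing $x$ and weight 0 to the other initial layers. Weights add under concatenation and divide equally among repetitions. Let $w_t$ be the weight of the link that carries the packet in slot $t$. The $w_t$ are deterministic and sum to 1 over each move. For $t\le\tau$, the signature entering that link satisfies $\|u\|^2\le2w_t$.

Concatenation and scaled repetition preserve the total inner product. Hence $\hat x-x=\sum_t\xi_t$, where $\xi_t$ is the variable of Lemma 3.1(a). The variables $\xi_t'=\xi_t\mathbf 1\{t\le\tau\}$ are martingale differences. Burkholder's inequality [17], together with Minkowski's, gives $\|\sum\xi_t'\|_p\le Cp\,(\sum\|\xi_t'\|_p^2)^{1/2}$. By (6),
$$\Big\|\sum_t\xi'_t\Big\|_p\le C\log^3n\,\Big(\frac{\log n}{\Lambda}+J\cdot\frac1{\Lambda J}\Big)^{1/2}\le\frac{C}{\sqrt{\log n}} .$$
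Markov's inequality and a union bound over the $KB\le n^2$ bits finish the proof. $\square$

## V. Scheduling and Choice of Parameters

### A. From Exchanges to Arbitrary Traffic

Form a bipartite multigraph with one edge per flow, joining the cell of its source to the cell of its destination. Its degrees are at most $2n/K$. By König's edge-coloring theorem, it splits into at most $2n/K$ matchings. Each frame serves one matching, with $B$ bits per flow.

The chosen sources hand their bits to their hubs by Lemma 3.2. We complete the matching to a permutation of the hubs, using dummy messages. By Beneš's theorem [18], this permutation is a product of $2\log_2K-1$ steps, each of which swaps some pairs of messages whose addresses differ in one fixed digit. A step is carried out by one exchange, after which each hub keeps either its old message or the new one. Finally, the hubs deliver the bits by Lemma 3.2.

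To meet the average power constraint, we lengthen the frame by a factor $O(\Lambda)$ with idle slots. Then
$$L=O(B\Lambda^4\log^2n)\le B\Lambda^5,\qquad T\ge\frac{nB}{(2n/K)L}\ge\frac{K}{2\Lambda^5}, \tag{7}$$
and a frame fails with probability less than $1/n$.

### B. Choice of Parameters

*Proof of Theorem 2.1:* We may assume $D\le n/\Lambda^{16}$, since reducing $D$ to this value changes $T_\alpha(D)$ by a factor of at most $\Lambda^{16}$. Put
$$x=\min\big\{D^{1/\alpha},\ (n/D)^{1/(5\alpha+2)}\big\}.$$
Let $\ell$ be the largest power of 2 not exceeding $x^{\alpha-1}$. Let $J$ and $B$ be the smallest powers of 4 with $J\ge4\Lambda x^\alpha$ and $B\ge64\Lambda D$. Then $G=B\ell^2/J=\Theta(Dx^{\alpha-2})$. Let $K$ be a power of 4 with $K=\Theta(\sqrt{nG}/\Lambda^6)$.

Since $J/\ell\ge4\Lambda x$, we have $(J/\ell)^\alpha\ge16\Lambda^2x^\alpha\ge\Lambda J$, which proves (5). The conditions in (4) hold for the following reasons.

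- $4J\le64\Lambda x^\alpha\le B\le n$.
- $n/G=\Omega((n/D)^{4/5})=\Omega(\Lambda^{12.8})$, so $G\le K$.
- $\Lambda K^2=O(nG/\Lambda^{11})\le NG$.
- $\Lambda KJ^4/\ell^2=O\big(\Lambda^{-1}\sqrt{nD}\,x^{(5\alpha+2)/2}\big)=O(n/\Lambda)\le N$.

By (7), the delay is $O(D\Lambda^6)$ and the throughput is $\Omega\big(\sqrt{nDx^{\alpha-2}}/\Lambda^{11}\big)$. Substituting $x$ gives $\sqrt{nDx^{\alpha-2}}=T_\alpha(D)$. $\square$

The scheme uses the phases only at the receivers of digital links and in Phase 4, where a node applies $B^2$ coefficients per exchange. Outside the error event, these coefficients and the stored values are polynomially bounded in $n$, so $O(\log n)$ bits per coefficient suffice. The scheme therefore uses at most $nL^2\,\mathrm{polylog}\,n$ bits of channel information.

## VI. A Lower Bound on the Delay

To prove Theorem 2.2, we run a scheme $R$ times on the same phases. The channel information is then paid for once but serves $R$ sets of messages. Without that information, the runs see a noncoherent block-fading channel, as in [19], and we bound how much this channel can carry across the middle of the network.

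### A. A Pointwise Gaussian Bound

The first lemma adapts the Fourier method used by Ball for sections of the cube [20].

**Lemma 6.1.** *There is an absolute constant $c_0>0$ with the following property. Let $a_q\in\mathbb C^R$ and $\Sigma=N_0I+\sum_qa_qa_q^*$. Suppose that $a_q^*\Sigma^{-1}a_q\le\epsilon\le c_0$ for all $q$. Let the $h_q$ be independent and uniform on the unit circle, and let $Z\sim\mathcal{CN}(0,N_0I)$ be independent of them. Then the density of $\sum_qh_qa_q+Z$ is everywhere at most $e^{C\epsilon R}$ times the density of $\mathcal{CN}(0,\Sigma)$.*

*Proof of Lemma 6.1:* For $s,t\in\mathbb C$, viewed as plane vectors, define
$$\phi(s,t)=\mathbb E\,e^{2s\cdot h+2\mathrm j\,t\cdot h}=\sum_{m\ge0}\frac{w^m}{m!^2},\qquad w=|s|^2-|t|^2+2\mathrm j\,s\cdot t,$$
and put $\psi(s,t)=|\phi(s,t)|e^{-|s|^2}$. We claim that for all $s$ and $0<\sigma\le c_0$,
$$\int_{\mathbb C}\psi(s,t)^{1/\sigma}\,dt\le\pi\sigma(1+C\sigma). \tag{8}$$

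Near the origin, $\log\phi=w-w^2/4+O(|w|^3)$ and $\mathrm{Re}\,w^2\ge|s|^4-6|s|^2|t|^2$. Hence, on a small neighborhood of $(0,0)$,
$$\log\psi\le-|t|^2+C|t|^4\le-|t|^2/2 .$$
This neighborhood contributes at most $\pi\sigma+C\sigma^2$ to the integral.

Van der Corput's lemma [21, Ch. VIII] bounds $|\int_0^{2\pi}f(\theta)e^{\mathrm j r\cos\theta}d\theta|$ by $C(1+r)^{-1/2}$ times the sum of the supremum and the total variation of $f$. It gives
$$\psi(s,t)\le Ce^{2|s|-|s|^2}(1+|t|)^{-1/2}.$$
So $\psi$ vanishes at infinity, and $\int\psi^6dt\le C$ uniformly in $s$. Also $\psi<1$ away from the origin. For $s\ne0$ this follows from $|\phi|\le\sum|s|^{2m}/m!^2<e^{|s|^2}$, and for $s=0$ it holds because $t\cdot h$ has a continuous distribution. By compactness, $\psi\le1-c_1$ outside the neighborhood, for some $c_1>0$. That part contributes at most $C(1-c_1)^{1/\sigma-6}\le C\sigma^2$, which proves (8).

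Now change coordinates so that $\Sigma=I$, and let $\Gamma$ be the new noise covariance. Discard the zero vectors and put $\sigma_q=\|a_q\|^2\le\epsilon$. Let $F$ be the density in question. Fourier inversion of $v\mapsto F(v)e^{2\mathrm{Re}\langle y,v-y\rangle}$ at $v=y$, together with $\Gamma+\sum a_qa_q^*=I$, gives
$$F(y)\le\pi^{-2R}e^{-\|y\|^2}\int_{\mathbb C^R}e^{-\omega^*\Gamma\omega}\prod_q\psi\big(\langle a_q,y\rangle,\langle a_q,\omega\rangle\big)\,d\omega. \tag{9}$$

The geometric Brascamp–Lieb inequality [20], [22], applied to complex lines, states the following. If unit vectors $e_i$ and weights $\sigma_i>0$ satisfy $\sum\sigma_ie_ie_i^*=I$, then for all $f_i\ge0$,
$$\int_{\mathbb C^R}\prod_if_i(\langle e_i,\omega\rangle)^{\sigma_i}d\omega\le\prod_i\Big(\int_{\mathbb C}f_i\Big)^{\sigma_i}.$$
Use the vectors $a_q/\sqrt{\sigma_q}$ with $f_q(t)=\psi(\langle a_q,y\rangle,\sqrt{\sigma_q}\,t)^{1/\sigma_q}$. Use also the eigenvectors of $\Gamma$, weighted by their eigenvalues, with $f(t)=e^{-|t|^2}$. The weights sum to $R$, and by (8) each integral is at most $\pi(1+C\epsilon)$. So the integral in (9) is at most $\pi^Re^{C\epsilon R}$. $\square$

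### B. The Cut through the Middle

Let $R\ge\Lambda$. Suppose that each node $q$ in the left half sends a vector $x_q\in\mathbb C^R$ with entries of modulus at most $n^2$. For $i$ in the right half, put
$$\tilde Y_i=\sum_{q\text{ left}}H_{iq}x_q+Z_i\in\mathbb C^R,$$
where each link has one phase common to all $R$ coordinates.

**Lemma 6.2.** *There is a probability density $g$, not depending on the inputs, such that the joint density of the $\tilde Y_i$ is at most $e^\Delta g$, where $\Delta=CR\sqrt{nR}\log^4n$.*

*Proof of Lemma 6.2:* Given the inputs, the $\tilde Y_i$ are independent. We may therefore treat groups of receivers separately and multiply the bounds.

Let $s_0\le1/2$ be the smallest dyadic length with $ns_0^2\ge R$, or $s_0=1/2$ if there is none. The strip of width $s_0$ to the right of the cut holds $O(\sqrt{nR})$ nodes. Given the phases, each of them sees a Gaussian vector with covariance $N_0I$ and squared mean at most $Rn^C$. Its density is at most $n^{O(R)}$ times that of $\mathcal{CN}(0,n^CI)$. The strip thus contributes $O(R\sqrt{nR}\log n)$ to $\Delta$.

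For each dyadic $s$ with $s_0\le s\le1/4$, tile the strip at distances between $s$ and $2s$ from the cut with $1/s$ squares of side $s$. Each holds at most $M=2ns^2\ge R$ nodes. It suffices to show that one such square $Q$ contributes $O(R\sqrt{MR}\log^3n)$.

Write positions as complex numbers, with $z_0$ the center of $Q$. For $z\in Q$ and $q$ on the left, the number $\zeta=(z-z_0)/(z_0-z_q)$ satisfies $|\zeta|\le1/2$, and
$$|z-z_q|^{-\alpha}=|z_0-z_q|^{-\alpha}(1+\zeta)^{-\alpha/2}(1+\bar\zeta)^{-\alpha/2}. \tag{10}$$

*Removing dominant transmitters.* We build a list $\mathcal S$, initially empty. Put
$$\Sigma(z)=N_0I+\sum_{q\notin\mathcal S}|z-z_q|^{-\alpha}x_qx_q^*,\qquad \epsilon=c_0\sqrt{R/M}.$$
While some $q\notin\mathcal S$ has $|z_0-z_q|^{-\alpha}x_q^*\Sigma(z_0)^{-1}x_q>4^{-\alpha}\epsilon$, add the first such $q$ to $\mathcal S$. Each addition multiplies $\det\Sigma(z_0)$ by at most $1-4^{-\alpha}\epsilon$. This determinant stays between $N_0^R$ and $n^{CR}$, so $|\mathcal S|\le C\sqrt{MR}\log n$.

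By (10), the path losses at $z$ and at $z_0$ differ by a factor of at most $2^\alpha$. Thus Lemma 6.1, with parameter $\epsilon$, applies to the unlisted transmitters at every receiver in $Q$. Given the listed phases, the density of $\tilde Y_i$ is at most $e^{C\epsilon R}$ times that of $\mathcal{CN}(\mu_i,\Sigma(z_i))$, where $\mu_i=\sum_{q\in\mathcal S}H_{iq}x_q$. Over all of $Q$, the factor is at most $e^{CR\sqrt{MR}}$.

*Counting the Gaussian laws.* Truncate the binomial series in (10) at degree $O(\log n)$. This approximates $\Sigma(z)$ on $Q$, to within $n^{-6}$, by a polynomial in $(z-z_0)/s$ and its conjugate. The polynomial has $O(\log^2n)$ matrix coefficients, each of norm at most $n^C$.

Call two inputs equivalent if they have the same list, and if their listed vectors and polynomial coefficients agree after rounding to a sufficiently small fixed power of $1/n$. The logarithm of the number of classes is
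$$O\big(R\sqrt{MR}\log^2n+R^2\log^3n\big)=O\big(R\sqrt{MR}\log^3n\big).$$

Choose a representative of each class, and mark its quantities with primes. For every input in the class and every value of the phases, $\|\mu_i-\mu_i'\|\le n^{-5}$ and $\|\Sigma(z_i)-\Sigma'(z_i)\|\le n^{-5}$. Both covariances dominate $N_0I$, and $R\le n$ here. Comparing determinants and quadratic forms gives, for the densities,
$$\mathcal{CN}\big(\mu_i,\Sigma(z_i)\big)\le e^{C/n}\,\mathcal{CN}\big(\mu_i',(1+n^{-2})\Sigma'(z_i)\big).$$
After averaging over the listed phases, the Gaussian on the right becomes a probability density that depends only on the class. Take the product over $i\in Q$, and then the uniform mixture over the classes. The last step costs a factor equal to the number of classes. $\square$

*Proof of Theorem 2.2:* With high probability, at least $n/5$ flows go from the left half to the right half. Some frame therefore carries $W\ge TL/5$ bits in this direction.

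By Markov's inequality, the probability that some transmitted symbol of this frame has $|X_q[t]|^2>4nPL$ is at most $1/4$. Clip all transmissions at this level, which is below $n^4$. Then fix a seed for which the frame succeeds with probability at least $1/4$.

For each value $v$ of $U$, let $f_v(\theta)$ be the probability that these $W$ bits are decoded correctly when the phases are $\theta$ and the nodes use the maps belonging to $v$. By Jensen's inequality,
$$4^{-R}\le\mathbb E\,f_{U(\theta)}(\theta)^R\le\sum_v\mathbb E\,f_v(\theta)^R. \tag{11}$$

The term $\mathbb E f_v^R$ is the probability that $R$ runs all succeed, when they have the same phases, independent messages and noise, and the fixed maps belonging to $v$. In these runs, the inputs of a slot are independent of its phases. Given the inputs, the vectors $\tilde Y_i$ are independent of the left outputs and of the contributions of the right transmitters.

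In every slot, replace $(\tilde Y_i)$ by a fresh sample from $g$. By Lemma 6.2, the original success probability is at most $e^{L\Delta}$ times the new one. In the modified network the right half is independent of the left messages, so the new success probability is at most $2^{-RW}$. Hence (11) gives
$$4^{-R}\le2^Se^{L\Delta}2^{-RW},$$
and therefore
$$T\le C\Big(\frac{S}{LR}+\sqrt{nR}\,\log^4n\Big).$$
Take $R=\Lambda+\lceil(S/L)^{2/3}n^{-1/3}\rceil$. $\square$

## VII. Conclusion

The line $D\approx T$ shared by multihop and by hierarchical cooperation is not a limit of the network model. Up to logarithmic factors, throughput $\sqrt n$ needs no delay growth, throughput $n$ is possible with delay $n$, and delay $T^2/n$ suffices in between. For $\alpha>2$, even $T^2/n$ is not optimal. Our logarithmic factors are large, and we have not tried to reduce them.

We have not determined the optimal curve. Within the class of Theorem 2.2, the delay exponent is settled for $b\le1/2$ and for $b=1$, while a gap remains for $1/2<b<1$. For schemes that may use arbitrarily much channel information, we prove no lower bound on the delay.
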